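\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathit{Sph}^+}
\newcommand{\Pone}{\mathcal{P}_1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Eigenvectors and the sphere of positive operators]{On eigenvectors and the unit sphere of positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $S(A^+)$ for the set of positive norm-one elements of a C$^*$-algebra $A$. We give a short proof of A.M. Peralta's theorem, conjectured by G. Nagy, that for arbitrary complex Hilbert spaces $H_1$ and $H_2$ each surjective isometry $\Delta:S(B(H_1)^+)\to S(B(H_2)^+)$ is the restriction of a $^*$-isomorphism or a $^*$-anti-isomorphism. We show directly that $\Delta$ transports eigenvectors and keeps their eigenvalues. The tools are the spectral theorem, the Fredholm alternative and Wigner's theorem. The same proof gives Peralta's theorem on compact operators, whose separability hypothesis we then remove.
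\end{abstract}

\maketitle

\section{Introduction}

Tingley's problem \cite{Ti87} asks whether a surjective isometry between the unit spheres of two Banach spaces must come from a real linear isometry. The extensive work on it for operator algebras is surveyed in \cite{PeSurvey}, and a general affirmative answer has recently been announced in \cite{OA26}. This note concerns a companion question, in which the isometry is given only on the set $S(A^+)$ of positive norm-one elements of a C$^*$-algebra $A$.

\begin{problem}[{\cite[Problem 1.1]{Pe19}}]\label{problem}
Given C$^*$-algebras $A$ and $B$, is each surjective isometry $\Delta:S(A^+)\to S(B^+)$ the restriction of a complex linear isometry of $A$ onto $B$?
\end{problem}

G. Nagy \cite{Na18} answered this for $A=B=B(H)$ with $H$ finite-dimensional, and conjectured that the restriction on the dimension is unnecessary. A.M. Peralta proved the conjecture in \cite[Theorem 3.6]{Pe19}. He also treated the algebras $K(H)$ of compact operators on separable Hilbert spaces \cite[Theorem 4.5]{Pe19}. Affirmative answers are now known for commutative C$^*$-algebras \cite{LNW21,ELM26} and, by work of C.-W. Leung, C.-K. Ng and N.-C. Wong, for AW$^*$-algebras \cite{LNW25} and unital C$^*$-algebras of real rank zero \cite{LNW26}. Peralta and P. Saavedra \cite{PS25} obtained a version for a large class of JBW$^*$-algebras.\smallskip

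The non-commutative proofs in \cite{Pe19,LNW25,LNW26,PS25} all rebuild an ordered set of projections. Peralta starts from a metric characterization of projections (\cite{Pe18}; see \cite{PS26} for a shorter and more general proof). He recovers their order and orthogonality using minimal projections in the bidual, and obtains a linear map from the Bunce--Wright solution of the Mackey--Gleason problem \cite{BW92}. He then identifies this map with $\Delta$ through Mankiewicz's extension theorem \cite{Ma72} and the description of isometries between JB-algebras. Compact operators require a second argument, based on Aarnes' theorem on quasi-states \cite{Aa70}. In \cite{LNW25,LNW26} the linear map comes from versions of Dye's theorem, and two-dimensional representations are handled separately.\smallskip

Theorem \ref{t main} below gives both of Peralta's theorems, in all dimensions, by one argument that uses none of these results. For a rank-one projection $e$, consider the elements of $S(A^+)$ which annihilate the range of $e$, and those which fix it pointwise. The sets of the first kind turn out to be the smallest spheres of radius one in the metric space $S(A^+)$, and the sets of the second kind are the closures of their sets of centres. Thus $\Delta$ respects both. An operator having the eigenvalue $\lambda$ on the range of $e$ lies within $\lambda$ of the first set and within $1-\lambda$ of the second. Since tangent balls in a Hilbert space meet in a single point, these two bounds force its image to have the same eigenvalue on the corresponding line. This determines $\Delta$ from its values on rank-one projections, where Wigner's theorem applies.\smallskip

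Several ingredients have precedents. Spheres of radius one are the basic tool of \cite{Na18,Pe18} and of the later papers. Averaging with the unit to produce test elements occurs in \cite[Proposition 3.2]{Pe19} and \cite[Lemma 2.2]{PS25}. In function spaces it is an established method to recover points from the functions which peak or vanish there; see \cite{LNW21,ELM26}, and \cite[\S 3]{Riem26}, where distances to such sets also appear. Reducing an isometry problem to Wigner's theorem is standard as well (see \cite{MT03}). The simplification offered here comes from combining the minimality in Proposition \ref{p minimal} with the eigenvector argument in Proposition \ref{p eigen}.\smallskip

Section \ref{sec:K} is a supplement, not needed for Peralta's theorems. It extends the result on compact operators to non-separable spaces.

\section{Background and notation}\label{sec:background}

Hilbert spaces are complex and, to exclude a trivial case, non-zero. We write $\one$ for the identity operator and $\Pone(H)$ for the set of rank-one projections on $H$. In Sections \ref{sec:background} and \ref{sec:main}, an \emph{admissible algebra on $H$} means either $B(H)$ with $H$ arbitrary, or $K(H)$ with $H$ separable.\smallskip

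Let $A$ be an admissible algebra on $H$. Any $a,x\in S(A^+)$ satisfy $-\one\le a-x\le\one$, so $\|a-x\|\le1$. As in \cite{Pe18}, the \emph{unit sphere around $a$} is
$$\Sph(a)=\{x\in S(A^+):\|a-x\|=1\}.$$
For $e\in\Pone(H)$ we define the closed sets
$$F_e=\{a\in S(A^+):ae=e\},\qquad Z_e=\{a\in S(A^+):ae=0\}.$$
The set $F_e$ is convex and contains $e$. If $a\in F_e$ and $x\in Z_e$, then $(a-x)e=e$. Hence
\begin{equation}\label{eq FZ}
a\in F_e\ \Longrightarrow\ Z_e\subseteq\Sph(a).
\end{equation}
For $e,v\in\Pone(H)$ we also have
\begin{equation}\label{eq ZZ}
Z_v\subseteq Z_e\ \Longrightarrow\ v=e,
\end{equation}
because the inclusion makes every rank-one projection orthogonal to $v$ orthogonal to $e$.\smallskip

We use the Fredholm alternative in the following form.

\begin{lemma}\label{l Fredholm}
Let $y\in B(H)$, and suppose that $\|y-k\|<1$ for some $k\in K(H)$. Then every $\lambda\in\sigma(y)$ with $|\lambda|=1$ is an eigenvalue of $y$.
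\end{lemma}

\begin{proof}
The operator $\lambda\one-y=(\lambda\one-(y-k))-k$ is a compact perturbation of an invertible operator. If it were injective, it would be invertible.
\end{proof}

We also need Wigner's classical theorem. See \cite{Ba64}, or \cite{Ge14} for a short elementary proof which does not assume separability.

\begin{theorem}[Wigner]\label{t Wigner}
Let $e\mapsto e'$ be a bijection from $\Pone(H_1)$ onto $\Pone(H_2)$ with $\|e'-v'\|=\|e-v\|$ for all $e,v$. Then there is a unitary or anti-unitary operator $U:H_1\to H_2$ such that $e'=UeU^{-1}$ for all $e$.
\end{theorem}

The hypothesis is equivalent to the usual one, $\tr(e'v')=\tr(ev)$, because $\|e-v\|^2=1-\tr(ev)$. Such a bijection matches maximal orthogonal families, so $H_1$ and $H_2$ have the same dimension and may be identified.

\section{Surjective isometries between the positive spheres of \texorpdfstring{$B(H)$ and $K(H)$}{B(H) and K(H)}}\label{sec:main}

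Our first two results describe the sets $Z_e$ and $F_e$ in metric terms. In both, $A$ is an admissible algebra on $H$.

\begin{lemma}\label{l centres}
Let $e\in\Pone(H)$.
\begin{enumerate}[$(a)$]
\item If $a\in S(A^+)$ and $\Sph(a)\subseteq Z_e$, then $a\in F_e$ and $\Sph(a)=Z_e$.
\item The set $F_e$ is the closure of $\{a\in S(A^+):\Sph(a)=Z_e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Since $e\notin Z_e$, we have $\|a-e\|<1$. As $1\in\sigma(a)$, Lemma \ref{l Fredholm} shows that $a\in F_v$ for some $v\in\Pone(H)$. Then $Z_v\subseteq\Sph(a)\subseteq Z_e$ by \eqref{eq FZ}, and $v=e$ by \eqref{eq ZZ}.\smallskip

$(b)$ If $A=B(H)$, put $h=\frac12(\one+e)$. Otherwise put $h=\sum_n\frac1n e_n$, where $e=e_1,e_2,\ldots$ are the rank-one projections given by an orthonormal basis of $H$. In both cases $h\in F_e$ is injective, and its fixed vectors are those in $e(H)$.

Let $x\in\Sph(h)$. The self-adjoint norm-one operator $h-x$ is either compact or equal to $\frac12e+(\frac12\one-x)$, where $\|\frac12\one-x\|\le\frac12$. By Lemma \ref{l Fredholm} there is a unit vector $\xi$ with
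$$\langle h\xi,\xi\rangle-\langle x\xi,\xi\rangle=\pm1.$$
The first term lies in $(0,1]$ and the second in $[0,1]$, so they equal $1$ and $0$. Since $\one-h$ and $x$ are positive, $h\xi=\xi$ and $x\xi=0$. Thus $\xi$ spans $e(H)$ and $x\in Z_e$.

Now take $c\in F_e$ and $0<t<1$, and put $c_t=(1-t)c+th\in F_e$. For $x\in S(A^+)$ we have $\|c_t-x\|\le1-t+t\|h-x\|$, so $\Sph(c_t)\subseteq\Sph(h)\subseteq Z_e$. By $(a)$, $\Sph(c_t)=Z_e$. Letting $t\to0$ shows that $c$ lies in the stated closure. The reverse inclusion follows from $(a)$.
\end{proof}

\begin{proposition}\label{p minimal}
The minimal members, under inclusion, of the family $\{\Sph(a):a\in S(A^+)\}$ are exactly the sets $Z_e$ with $e\in\Pone(H)$.
\end{proposition}

\begin{proof}
Each $Z_e$ belongs to the family by Lemma \ref{l centres}$(b)$, and is minimal by Lemma \ref{l centres}$(a)$. Conversely, let $\Sph(a)$ be minimal. If $a\in F_e$ for some $e$, then $\Sph(a)=Z_e$ by \eqref{eq FZ} and minimality.

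Suppose instead that $1$ is not an eigenvalue of $a$. Then $1$ is not isolated in $\sigma(a)$, so $a$ is not compact and $A=B(H)$. Choose $0<t_1<t_2<\cdots$ tending to $1$ such that every interval $(t_n,t_{n+1})$ meets $\sigma(a)$. Let $q$ be the spectral projection of $a$ for the union of these intervals over even $n$, and put $b=qa$. Then $0\le b\le a$. The even intervals give $\|b\|=1$, and the odd ones give $\|a-b\|=1$.

Put $c=\frac12(\one+b)\in S(A^+)$. Every $x\in S(A^+)$ satisfies
$$-\tfrac12\one\le c-x\le\tfrac12\one+\tfrac12(a-x),$$
so $\|c-x\|\le\frac12+\frac12\|a-x\|$. Therefore $\Sph(c)\subseteq\Sph(a)$. The inclusion is strict, because $\|a-b\|=1$ while $\|c-b\|\le\frac12$. This contradicts minimality.
\end{proof}

We can now follow an eigenvector through an isometry.

\begin{proposition}\label{p eigen}
Let $A$ and $B$ be admissible algebras on $H_1$ and $H_2$, and let $\Delta:S(A^+)\to S(B^+)$ be a surjective isometry. Then:
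\begin{enumerate}[$(a)$]
\item $\Delta$ maps $\Pone(H_1)$ onto $\Pone(H_2)$;
\item if $a\in S(A^+)$, $e\in\Pone(H_1)$ and $ae=\lambda e$, then $\Delta(a)\Delta(e)=\lambda\Delta(e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Delta(\Sph(a))=\Sph(\Delta(a))$ for all $a\in S(A^+)$. Proposition \ref{p minimal} and \eqref{eq ZZ} therefore give a bijection $e\mapsto e'$ from $\Pone(H_1)$ onto $\Pone(H_2)$ with $\Delta(Z_e)=Z_{e'}$. By Lemma \ref{l centres}$(b)$, also $\Delta(F_e)=F_{e'}$.\smallskip

$(a)$ We show that $\Delta(e)=e'$. Let $v'\in\Pone(H_2)$ be orthogonal to $e'$. Then $x=\Delta^{-1}(e')$ lies in $F_e\cap Z_v$, so $ev=exv=0$. Hence $e\in Z_v$ and $\Delta(e)v'=0$. Thus $\Delta(e)$ vanishes on the orthogonal complement of $e'(H_2)$. It fixes $e'(H_2)$ pointwise because $e\in F_e$.\smallskip

$(b)$ The case $\lambda=1$ is the inclusion $\Delta(F_e)\subseteq F_{e'}$, so let $0\le\lambda<1$. Then $a=\lambda e+b$, where $b=(\one-e)a(\one-e)$ must have norm one. Hence $b\in Z_e$ and $b+e\in F_e$. Take a unit vector $\eta\in e'(H_2)$ and put $\zeta=\Delta(a)\eta$. Since $\Delta(b)\eta=0$ and $\Delta(b+e)\eta=\eta$,
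\begin{align*}
\|\zeta\|&\le\|\Delta(a)-\Delta(b)\|=\lambda,\\
\|\zeta-\eta\|&\le\|\Delta(a)-\Delta(b+e)\|=1-\lambda.
\end{align*}
Consequently
$$\|\zeta-\lambda\eta\|^2=(1-\lambda)\|\zeta\|^2+\lambda\|\zeta-\eta\|^2-\lambda(1-\lambda)\le0,$$
that is, $\Delta(a)\eta=\lambda\eta$.
\end{proof}

The main result contains Theorems 3.6 and 4.5 of \cite{Pe19}.

\begin{theorem}\label{t main}
Let $A=B(H_1)$ and $B=B(H_2)$ for arbitrary complex Hilbert spaces $H_1,H_2$, or let $A=K(H_1)$ and $B=K(H_2)$ for separable ones. Every surjective isometry $\Delta:S(A^+)\to S(B^+)$ has a unique complex linear extension $T:A\to B$. This extension is a surjective isometry, and it is a $^*$-isomorphism or a $^*$-anti-isomorphism. More precisely, there is an operator $U:H_1\to H_2$ such that either $U$ is unitary and $T(x)=UxU^{-1}$ for all $x\in A$, or $U$ is anti-unitary and $T(x)=Ux^*U^{-1}$ for all $x\in A$.
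\end{theorem}

\begin{proof}
By Proposition \ref{p eigen}$(a)$ and Theorem \ref{t Wigner}, there is a unitary or anti-unitary $U$ with $\Delta(e)=UeU^{-1}$ for all $e\in\Pone(H_1)$. If $a\in S(A^+)$ and $a\xi=\lambda\xi$ with $\xi\ne0$, then $\lambda$ is real, and Proposition \ref{p eigen}$(b)$ gives
$$\Delta(a)U\xi=\lambda U\xi=Ua\xi.$$
When $a$ has finite spectrum its eigenvectors span $H_1$, so $\Delta(a)=UaU^{-1}$.

Such elements are dense in $S(A^+)$. Indeed, the step function $f_n(t)=\frac1n\lfloor nt+\frac12\rfloor$ equals $0$ near $0$ and $1$ near $1$. Hence, for any $a\in S(A^+)$, the operator $f_n(a)$ lies in $S(A^+)$, has finite spectrum, and is within $\frac1{2n}$ of $a$. By continuity, $\Delta(a)=UaU^{-1}$ for all $a\in S(A^+)$.

The formula in the statement thus defines a complex linear isometry $T$ which extends $\Delta$, preserves adjoints, and preserves or reverses products. Since $S(A^+)$ spans $A$ and $S(B^+)$ spans $B$, this is the only linear extension, and $T(A)=B$.
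\end{proof}

\begin{remark}
Wigner's theorem supplies the operator $U$, but linearity follows from Proposition \ref{p eigen} alone. Let $a\in S(A^+)$ have finite spectrum, and choose a maximal orthogonal family $(e_j)$ in $\Pone(H_1)$ with $ae_j=\lambda_je_j$. As $\|e-v\|^2=1-\tr(ev)$, the family $(\Delta(e_j))$ is maximal orthogonal too, and for every $v\in\Pone(H_1)$,
$$\tr(\Delta(a)\Delta(v))=\sum_j\lambda_j\tr(\Delta(e_j)\Delta(v))=\sum_j\lambda_j\tr(e_jv)=\tr(av).$$
By density the outer terms agree for all $a\in S(A^+)$. An operator is determined by its quadratic form, so $\sum_k\alpha_ka_k\mapsto\sum_k\alpha_k\Delta(a_k)$ is a well-defined linear bijection from $A$ onto $B$.
\end{remark}

\section{Surjective isometries between the positive spheres of compact operators on non-separable spaces}\label{sec:K}

Separability was used only to find the injective compact operator $h$ in Lemma \ref{l centres}. A standard back-and-forth argument removes it.

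\begin{corollary}\label{c nonseparable}
Theorem \ref{t main} holds for $A=K(H_1)$ and $B=K(H_2)$ with $H_1$ and $H_2$ arbitrary.
\end{corollary}

\begin{proof}
For a closed subspace $M$ of $H_i$, let $S_M$ be the set of elements of $S(K(H_i)^+)$ with range in $M$. It is a closed copy of $S(K(M)^+)$, and it is separable when $M$ is. Since compact operators have separable range, every separable subset of $S(K(H_i)^+)$ lies in some $S_M$ with $M$ separable.

Given $a,b\in S(A^+)$, we can therefore choose increasing sequences of separable closed subspaces $M_n\subseteq H_1$ and $N_n\subseteq H_2$ such that
$$a,b\in S_{M_1},\qquad\Delta(S_{M_n})\subseteq S_{N_n},\qquad\Delta^{-1}(S_{N_n})\subseteq S_{M_{n+1}}.$$
Let $M$ and $N$ be the closures of their unions, and let $p_n$ be the projection onto $M_n$. Each $x\in S_M$ is compact, so $p_nxp_n/\|p_nxp_n\|$ is defined for large $n$ and tends to $x$ in norm. Thus $\bigcup_nS_{M_n}$ is dense in $S_M$, and likewise for $N$. It follows that $\Delta(S_M)=S_N$.

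By Theorem \ref{t main}, $\Delta$ acts on $S_M$, which contains $a$ and $b$, as conjugation by a unitary or anti-unitary operator from $M$ onto $N$. Since $a$ and $b$ were arbitrary, and the same reasoning applies to $\Delta^{-1}$, both conclusions of Proposition \ref{p eigen} hold for $\Delta$. The proof of Theorem \ref{t main} now applies unchanged.
\end{proof}

\end{document}
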